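\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title{Closing up minimal foliations of hyperbolic 3-manifolds}
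\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we reduce the local existence problem for minimal foliations in hyperbolic 3-manifolds to the problem for fibred manifolds of finite volume.
Our first theorem says that if a hyperbolic 3-manifold, complete or not, has an open subset foliated by closed minimal surfaces, then some hyperbolic 3-manifold of finite volume fibres over the circle with minimal fibres.
The second says that when the given manifold is complete and has injectivity radius bounded below, the fibred manifold can be chosen to be closed, with fibres of the same genus and the same area as the given leaves.
The third says that only finitely many areas occur once the genus and the bound for the injectivity radius are fixed.
We do not decide whether minimal fibrations exist.
\end{abstract}

\maketitle

\setcounter{section}{-1}
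\section{Introduction}

The mapping torus of a pseudo-Anosov homeomorphism has two kinds of distinguished Riemannian metrics.
One is the hyperbolic metric, which was constructed by Thurston.
The others are the metrics for which all the fibres are minimal surfaces, whose existence is a special case of a theorem of Sullivan \cite{su1}.
It has long been expected that the hyperbolic metric is never of the second kind.
This problem has a global form and a local form.

The global form asks whether a closed hyperbolic 3-manifold, or more generally one of finite volume, can be fibred by minimal surfaces; see the questions at the end of Hass \cite{ha}.
The negative answer is often called the Hass--Thurston conjecture.
Hass and Thurston found fibred manifolds without such a fibration, using a short closed geodesic as an obstruction.
Huang and Wang \cite{hw} made this obstruction quantitative, and further examples were given by Farre and Vargas Pallete \cite{fv}.

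The local form asks whether any open subset of a hyperbolic 3-manifold can be foliated by closed minimal surfaces.
Since the manifold need not be complete, this is a question on the germs of hyperbolic 3-manifolds along minimal surfaces, which were studied by Uhlenbeck \cite{uh} and Taubes \cite{ta}.
Anderson \cite{an} showed by an analyticity argument that in a \emph{closed} manifold such a family of surfaces continues until it closes up, and conjectured that no such family exists there.
Wolf and Wu \cite{ww} excluded local families whose normal speed is a function of the principal curvatures.

When the volume is infinite, a family of minimal surfaces has no reason to close up.
There are uncountably many doubly degenerate manifolds with bounded geometry, and only countably many of them cover fibred manifolds.
Foliations of these manifolds matter for another problem, that of deciding which complete hyperbolic 3-manifolds contain a closed minimal surface (see Coskunuzer \cite{co}).
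Coskunuzer, Huang, Lowe and Vargas Pallete \cite{chlv} proved that either every doubly degenerate manifold with bounded geometry contains a closed minimal surface, or one of them is foliated by closed minimal surfaces.
On the face of it, the second alternative might hold even if the Hass--Thurston conjecture is true.

Thus we are led to ask whether the local problem is really more general than the global one.
We shall show that it is not.
In Theorem \ref{thm_a} we construct a minimal fibration of a manifold of finite volume from an arbitrary local minimal foliation.
In Theorem \ref{thm_c} we treat manifolds with bounded geometry, and obtain a closed manifold whose fibres have the given genus and area.
It follows that the second alternative above can hold only if the Hass--Thurston conjecture fails for a closed manifold.
Theorem \ref{thm_e} is a finiteness theorem for the areas of leaves.
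We emphasise that the conjecture itself is neither proved nor disproved here.

Approximating doubly degenerate manifolds by fibred ones is a familiar procedure.
It does not suffice for our purpose, since having a minimal foliation imposes infinitely many equations, and an approximation is not expected to satisfy them.
The point of this paper is that these equations define real analytic subsets of the character variety, and that the approximation can be carried out inside those subsets.

\section{Main results}\label{S_main}

We shall first introduce the terms used in the statements, then state the results and sketch their proofs.
All manifolds are assumed to be oriented.

Let $S$ be a connected surface of finite type with $\chi(S)<0$.
A \emph{germ} on $S$ is a pair $(f,\rho)$ consisting of a representation $\rho:\pi_1(S)\to \mathrm{PSL}_2\cc$ and a $\rho$-equivariant minimal immersion $f:\wt S\to\hh^3$, such that $S$ with the induced metric is complete, has finite area and is stable.
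We call $\rho$ the \emph{holonomy}.
It is not assumed to be discrete or faithful.
Germs are considered up to orientation-preserving isometries of $\hh^3$ and isotopies of $S$.

A germ is called a \emph{leaf} if it is a limit, smoothly on compact sets, of other germs with the same holonomy.
Suppose that an open subset of a hyperbolic 3-manifold is foliated by closed two-sided minimal surfaces.
Each of these carries a positive Jacobi field, hence is stable, and the developing map turns it into a leaf in our sense.
Conversely, we shall see in Proposition \ref{box} that every leaf belongs to a family of minimal surfaces moving with positive normal speed.

A \emph{minimal fibration} of a complete hyperbolic 3-manifold of finite volume is a smooth fibration over the circle whose fibres are complete minimal surfaces of finite area.
By an \emph{essential subsurface} of $S$ we mean either $S$ or a component of the complement of a multicurve in $S$, regarded as a punctured surface.

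\begin{mtheorem}\label{thm_a}
Suppose that there is a leaf on $S$.
Then there is a complete hyperbolic $3$-manifold of finite volume with a minimal fibration whose fibre is homeomorphic to an essential subsurface of $S$.
\end{mtheorem}

This gives the equivalence of the two forms of the problem.

\begin{mcorollary}\label{cor_b}
The following are equivalent.
\begin{enumerate}[\rm (i)]
\item No complete hyperbolic $3$-manifold of finite volume has a minimal fibration.
\item There is no leaf on any surface of finite type.
\end{enumerate}
If they hold, then no hyperbolic $3$-manifold, complete or not, has a non-empty open subset foliated by closed minimal surfaces.
\end{mcorollary}

With a lower bound for the injectivity radius, we need not pass to a subsurface.

\begin{mtheorem}\label{thm_c}
Let $N$ be a complete hyperbolic $3$-manifold whose injectivity radius is bounded below by a positive constant.
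Suppose that a closed minimal surface of genus $g$ and area $A$ immersed in $N$ is a leaf.
Then there is a closed hyperbolic $3$-manifold with a minimal fibration whose fibres have genus $g$ and area $A$.
\end{mtheorem}

\begin{mcorollary}\label{cor_d}
Either every doubly degenerate hyperbolic $3$-manifold with bounded geometry contains a closed minimal surface, or some closed hyperbolic $3$-manifold has a minimal fibration.
\end{mcorollary}

The last theorem applies in particular to the fibres of minimal fibrations of closed manifolds, with no bound on their volumes.

\begin{mtheorem}\label{thm_e}
For each $g\geq 2$ and $\ve>0$, only finitely many numbers occur as the area of a closed leaf of genus $g$ immersed in a complete hyperbolic $3$-manifold with injectivity radius at least $\ve$.
\end{mtheorem}

\begin{remark}
Our proof of Theorem \ref{thm_a} allows the fibre to have punctures even when $S$ is closed.
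Also, Theorem \ref{thm_e} bounds the number of areas, not the number of foliated manifolds, and we do not claim in Theorem \ref{thm_c} that $N$ itself covers a fibred manifold.
\end{remark}

The proofs go as follows.
In \S\ref{S_leaves} we shall show that the space of all leaves on $S$ is locally the product of an interval with a real analytic subset of the character variety.
The intervals fit together into orbits, along which the holonomy is constant.
An orbit which stays in a compact set modulo the mapping class group sweeps out a complete hyperbolic manifold whose limit set is the whole sphere, and a closed orbit gives a minimal fibration.

In \S\ref{S_closing} we shall deduce from Sullivan's rigidity theorem that no non-zero tangent vector of the character variety stays bounded along such an orbit.
A minimal set of orbits lies in one smooth stratum of the space of leaves, and is therefore a hyperbolic set for a flow on that stratum.
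The closing lemma then gives closed orbits in the stratum itself.
Hyperbolicity also forces the area to be critical along the minimal set.
This will prove Theorems \ref{thm_c} and \ref{thm_e}.

For Theorem \ref{thm_a}, it remains to find an orbit which does not degenerate.
We shall show in \S\ref{S_proofs} that if all orbits degenerate, then one of the thick parts of a degenerating sequence converges to a leaf on a smaller surface.

\section{Preliminaries}\label{S_prelim}

We write $\pi=\pi_1(S)$ and $G=\mathrm{PSL}_2\cc$.
The Lie algebra $\fg$ of $G$ is regarded as the space of holomorphic vector fields on the sphere at infinity.
The letters $C$ and $c$ denote positive constants which may change from line to line.

\subsection{Stable minimal surfaces}

For a germ, we denote by $h$ the induced metric, by $\nu$ the unit normal and by $B$ the second fundamental form.
The Jacobi operator is
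$$L=\Delta+|B|^2-2,$$
and a \emph{Jacobi field} is a solution of $Lu=0$.
Stability means that $\int_S wLw\leq 0$ for every compactly supported $w$.
It holds whenever there is a positive Jacobi field \cite{fs}.

By Schoen's estimate \cite{sc} and elliptic regularity, $B$ and each of its covariant derivatives are bounded by universal constants on all germs.
Hence the Gauss curvature $-1-|B|^2/2$ is pinched between two negative constants, the ends of $S$ are cusps, and the area is at most $2\pi|\chi(S)|$.
There is a universal $r_0>0$ such that $f$ is a $2$-bi-Lipschitz embedding on each $r_0$-ball of $\wt S$.
Every positive Jacobi field satisfies the Harnack inequality
\begin{equation}\label{harnack}
|\nabla u|\leq Cu .
\end{equation}

Let $\cg(S)$ be the space of germs on $S$, where a sequence converges if suitable representatives converge smoothly on compact subsets of $\wt S$.
The \emph{systole} of a germ is the length of its shortest closed geodesic.
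The bounds above, the thick-thin decomposition and the Arzel\`a--Ascoli theorem give the following standard form of Mumford's compactness theorem.

\begin{lemma}\label{compactness}
Given a sequence in $\cg(S)$, we can pass to a subsequence and change the markings so that the following holds for some multicurve $\Gamma$ on $S$.
The lengths of the components of $\Gamma$ tend to $0$, and on each component $P$ of $S\setminus\Gamma$ the sequence converges to a germ on $P$.
The multicurve is empty if and only if the systoles of the subsequence are bounded away from $0$.
\end{lemma}

Since $S$ is complete and has finite area, cutting off at a large distance shows that
\begin{equation}\label{stokes}
\text{a bounded vector field on $S$ with non-negative divergence is divergence-free.}
\end{equation}
Here the divergence may be taken in the sense of distributions.
For the same reason, we can integrate by parts with bounded functions having bounded derivatives.

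\begin{lemma}\label{holonomy}
Let $(f,\rho)$ be a germ.
\begin{enumerate}[\rm (i)]
\item If a non-trivial element $\gamma\in\pi$ is represented by arbitrarily short loops in germs with holonomy $\rho$, then $\rho(\gamma)$ is parabolic.
This applies in particular to peripheral elements.
\item The image of $f$ lies in every non-empty closed convex subset of $\hh^3$ invariant under $\rho(\pi)$.
The group $\rho(\pi)$ is non-elementary.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take germs $(f_n,\rho)$ and points $p_n\in\wt S$ at which the displacement of $\gamma$ tends to $0$.
The displacement then tends to $0$ on the whole $r_0$-ball about $p_n$.
Otherwise $\gamma$ would converge to a non-trivial rotation in a pointed limit, and would have a fixed point for large $n$.
Therefore $\rho(\gamma)$, written in a frame at $f_n(p_n)$, tends to the identity, and its trace is $\pm2$.
It is not the identity because $f_n$ is injective on the ball.

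(ii) Let $d$ be the distance from an invariant convex set, composed with $f$.
Since $f$ is minimal, we have $\Delta d\geq\tanh d$ in the sense of distributions.
As $|\nabla d|\leq 1$, \eqref{stokes} gives $d=0$.
In particular $\rho(\pi)$ preserves neither a point nor a geodesic of $\hh^3$.
If it fixed a point at infinity, the gradient of a Busemann function $b$ along $f$ would descend to $S$.
This contradicts \eqref{stokes}, since $\Delta b=2-|\nabla b|^2\geq1$.
\end{proof}

\subsection{Cusps and necks}

We use the upper half-space model with coordinates $(x,y,z)$, where $z>0$.
Let $V$ be its quotient by the translation $x\mapsto x+1$.
An annulus in a germ whose core has parabolic holonomy is mapped into $V$ after a conjugation.
The height $z$ does not depend on the choice of this conjugation.

\begin{lemma}\label{ends}
Let $E$ be a closed annular neighbourhood of a puncture in a germ, and suppose that $\partial E$ is mapped into $\{|y|\leq b,\ z\leq b\}\subset V$.
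Then there is $z_0$ depending only on $b$ such that the part of $E$ above the height $z_0$ is a graph $y=\varphi(x,z)$ over $\rr/\zz\times[z_0,\infty)$ with $|\varphi|\leq b+1$.
As a hyperbolic normal graph over $\{y=0\}$, it has local $C^k$-norm at most $C(b,k)/z$ at the height $z$.
\end{lemma}

\begin{proof}
The distance from the convex set $\{y\leq b+1\}$ is a Lipschitz subharmonic function on $E$ vanishing near $\partial E$.
Extend it by $0$ to $S$.
By \eqref{stokes} it is harmonic, hence it vanishes identically.
The same applies to $\{y\geq -b-1\}$.

Thus the $r_0$-ball about a point of large height $z$ lies within the distance $C(b)/z$ of the plane $\{y=0\}$.
By the curvature bounds it is a graph with small gradient, and the Schauder estimates give the bound for its norms.
The function $z$ is proper on $E$, because the lengths of peripheral loops tend to $0$ along $E$.
So the projection $(x,y,z)\mapsto(x,z)$ is a finite covering from $E\cap\{z\geq z_0\}$ to $\rr/\zz\times[z_0,\infty)$.
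This covering is connected since $E$ has one end, and has degree one since an essential simple closed curve in $E$ generates $\pi_1(E)$.
\end{proof}

In particular, $B$ tends to $0$ at the punctures together with its derivatives.
We shall use the following \emph{maximum principle}: on a neighbourhood of a puncture where $|B|^2\leq1$, a bounded Jacobi field which is non-negative on the boundary is non-negative.
It is proved by multiplying the equation by the negative part of the solution and integrating.

The next lemma says that a neck cannot be high unless its two boundary curves are high or far apart.

\begin{lemma}\label{neck}
Let $R$ be a compact minimal surface immersed in $V$ with boundary in $\{|y|\leq b,\ z\leq b\}$.
Then $z\leq 3b$ on $R$.
Consequently, every loop on $R$ which is essential in $V$ has length at least $1/(3b)$.
\end{lemma}

\begin{proof}
Let $m$ be the maximum of $z$ on $R$, and set $\psi=z^3+4my^2$.
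We compute in the Euclidean metric.
If $n=(n_1,n_2,n_3)$ is the Euclidean unit normal, then hyperbolic minimality says that the Euclidean mean curvature vector is $-2n_3n/z$.
At an interior critical point of $\psi|_R$, the vector $(0,8my,3z^2)$ is parallel to $n$, and so $n_1=0$ and $n_3\neq0$.
At such a point,
$$\Delta_R\psi=8m(1-n_2^2)+6z(1-n_3^2)-6z=(8m-6z)n_3^2>0 .$$
Hence $\psi$ takes its maximum on $\partial R$.
This gives $m^3\leq b^3+4mb^2$, which implies $m\leq3b$.
The last statement follows because $x$ changes by a non-zero integer along an essential loop.
\end{proof}

\subsection{Representations}

Let $\cx$ be the space of conjugacy classes of non-elementary representations $\pi\to G$ taking peripheral elements to parabolic ones.
It is a complex manifold, and representatives can be chosen holomorphically on a small neighbourhood of any point.
Its tangent space at $\rho$ is the subspace of $H^1(\pi;\fg)$ consisting of the classes which vanish on the peripheral subgroups.
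See Goldman \cite{go} and Kapovich \cite{ka2}.
We shall always identify a small open set of $\cx$ with such a family of representatives.

\begin{lemma}\label{gauge}
For $\rho$ in a small neighbourhood $U$ of $\rho_0\in\cx$, there are smooth maps $\theta_\rho:\wt S\to G$, depending holomorphically on $\rho$, such that $\theta_{\rho_0}=1$,
$$\theta_\rho(\gamma p)=\rho(\gamma)\,\theta_\rho(p)\,\rho_0(\gamma)^{-1}\qquad(\gamma\in\pi),$$
and $\theta_\rho$ is locally constant over fixed neighbourhoods of the punctures.
\end{lemma}

\begin{proof}
Cover $S$ by finitely many relatively compact discs and disjoint annular neighbourhoods of the punctures, and choose one lift of each.
On the lift of a disc, take the constant map $1$.
On the lift of an annulus, with stabiliser $\langle\gamma\rangle$, take an element conjugating $\rho_0(\gamma)$ to $\rho(\gamma)$ which is holomorphic in $\rho$ and equal to $1$ at $\rho_0$.
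Extend these maps to the other lifts by the displayed rule.
Lift their values to $\mathrm{SL}_2\cc$ by continuity from $\rho_0$, and average the matrices by a partition of unity on $S$.
The determinant of the average is a function on $S$, equal to $1$ near the punctures and close to $1$ elsewhere if $U$ is small.
So the average defines a map to $G$ with the required properties.
\end{proof}

\subsection{Analytic sets and hyperbolic sets}\label{SS_quoted}

We collect here the other results which we shall quote.

\begin{enumerate}[(F1)]
\item (Sullivan \cite{su2}.)
If a finitely generated Kleinian group has the whole sphere as its limit set, then every bounded measurable Beltrami differential invariant under the group vanishes.

\item (Tamm \cite{tam}; see Bierstone--Milman \cite{bm}.)
Let $Y$ be a non-empty closed subanalytic subset of a real analytic manifold.
The set $\Sing Y$ of points near which $Y$ is not an analytic submanifold is closed and subanalytic, and has smaller dimension than $Y$.

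\item (See \cite{bm}.)
An analytic function on a real analytic manifold has only finitely many critical values when restricted to a relatively compact subanalytic submanifold.
Indeed these values form a bounded subanalytic subset of $\rr$ of measure zero.

\item (Sacker--Sell \cite{ss}, Selgrade \cite{se}.)
Consider a linear flow on a vector bundle over a minimal flow on a compact metric space.
If no non-zero vector has a bounded full orbit, then the bundle is the direct sum of two invariant sub-bundles, contracted exponentially in positive and in negative time respectively.

\item (Anosov's closing lemma; see \cite{fh}.)
Let $K$ be a compact minimal set of a smooth non-singular flow on a manifold.
Suppose that the linear flow induced on the tangent bundle modulo the flow direction has a splitting over $K$ as in (F4).
Then every neighbourhood of $K$ contains a closed orbit.
\end{enumerate}

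\section{The space of leaves}\label{S_leaves}

\subsection{Flow boxes}

Fix a germ $x_0=(f_0,\rho_0)$, and take $U$ and $\theta_\rho$ as in Lemma \ref{gauge}.
For $r$ in a small fixed interval about $0$, set
$$\Psi_\rho(p,r)=\theta_\rho(p)\cdot\exp_{f_0(p)}\bigl(r\nu_0(p)\bigr).$$
If $U$ is small, this is a $\rho$-equivariant local diffeomorphism.
For a small function $v$ on $S$, we define $f_{\rho,v}(p)=\Psi_\rho(p,v(p))$.
We use the spaces $C^{k,\alpha}(S)$ of functions whose lifts have bounded H\"older norms on $(\wt S,h_0)$, for a fixed $\alpha\in(0,1)$.

\begin{lemma}\label{graphs}
Every germ sufficiently close to $x_0$ is represented by $(f_{\rho,v},\rho)$ for a unique $\rho\in U$ and a unique small $v\in C^{2,\alpha}(S)$.
The pair $(\rho,v)$ depends continuously on the germ.
\end{lemma}

\begin{proof}
Suppose that $(f_n,\rho_n)$ converges to $x_0$.
Conjugating by elements tending to $1$, we can assume that $\rho_n\in U$.
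Over any compact part of $S$, the surface $f_n$ is then a graph in the coordinates $\Psi_{\rho_n}$ for large $n$, and its graph function tends to $0$.
Near a puncture $\theta_{\rho_n}$ is constant, and after composing with its inverse we can apply Lemma \ref{ends} with $b$ independent of $n$.
Above a height $z$, both this surface and $f_0$ are graphs of norm $O(1/z)$ over the same vertical plane.
Hence $f_n$ is a graph over the whole of $S$, and its graph function tends to $0$ in $C^{2,\alpha}(S)$.
The same argument shows the continuity at nearby germs.

Suppose that two small graphs represent the same germ.
They have the same $\rho$, whose centraliser is trivial.
So they differ by a diffeomorphism of $S$ isotopic to the identity, which is an isometry between two metrics close to $h_0$.
The only isometry of $h_0$ isotopic to the identity is the identity, and hence this diffeomorphism is close to the identity on a compact core.
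As $\Psi_\rho$ is locally injective, it is the identity there, and then everywhere by connectedness.
\end{proof}

Let $\cl(S)\subset\cg(S)$ be the set of leaves.
The following proposition adds parameters to the analyticity argument used by Anderson \cite{an} in a fixed manifold.

\begin{prop}\label{box}
Either $x_0$ has a neighbourhood containing no leaf, or, after shrinking $U$, there are an open interval $I$ about $0$, a real analytic map $v:U\times I\to C^{2,\alpha}(S)$ with $v(\rho_0,0)=0$, and a closed real analytic subset $Y$ of $U$, with the following properties.
\begin{enumerate}[\rm (i)]
\item The map $(\rho,t)\mapsto(f_{\rho,v(\rho,t)},\rho)$ is a homeomorphism from $Y\times I$ onto the intersection of $\cl(S)$ with an open neighbourhood of $x_0$.
\item For $\rho\in Y$, the normal speed of the family $t\mapsto f_{\rho,v(\rho,t)}$ is a bounded positive Jacobi field.
\item The area of the leaf $(\rho,t)$ is independent of $t$, and is the restriction to $Y$ of a real analytic function on $U$.
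\end{enumerate}
In particular, $\cl(S)$ is closed in $\cg(S)$.
\end{prop}

\begin{proof}
Let $H(\rho,v)\in C^{0,\alpha}(S)$ be the mean curvature of $f_{\rho,v}$.
It is an analytic expression in $\rho$, $v$, $\nabla v$ and $\nabla^2v$ with uniformly bounded coefficients, and near the punctures it does not involve $\rho$.
Thus $H$ is a real analytic map between Banach spaces.
With a suitable normalisation, its derivative in $v$ at $(\rho_0,0)$ is $L$.

The operator $\Delta-2:C^{2,\alpha}(S)\to C^{0,\alpha}(S)$ is invertible by the maximum principle and the Schauder estimates.
Since $B$ decays at the punctures, $L$ is a compact perturbation of it, and is Fredholm of index $0$.
If $L$ is injective, the implicit function theorem gives exactly one small minimal graph for each $\rho$, and by Lemma \ref{graphs} there is no leaf near $x_0$.

Suppose that $L$ is not injective.
An element of its kernel lies in the Sobolev space $W^{1,2}(S)$ and minimises the non-negative quadratic form of $-L$, so it does not change sign.
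Hence the kernel is spanned by a positive function $u_0$, and the image consists of the functions orthogonal to $u_0$.
Fix $p_0\in S$ and normalise so that $u_0(p_0)=1$.
The map
$$(v,a)\longmapsto\bigl(H(\rho,v)-au_0,\ v(p_0)\bigr)$$
has an invertible derivative at $\rho=\rho_0$, $v=0$, $a=0$.
The analytic implicit function theorem gives analytic maps $v(\rho,t)$ and $\Phi(\rho,t)$ on $U\times I$ such that
$$H(\rho,v(\rho,t))=\Phi(\rho,t)u_0,\qquad v(\rho,t)(p_0)=t,$$
and the small minimal graphs correspond exactly to the zeros of $\Phi$.
Set
$$Y=\{\rho\in U\mid \Phi(\rho,t)=0\text{ for all }t\in I\}.$$
This is the common zero set of the Taylor coefficients of $\Phi$ in $t$.
These extend holomorphically to a common neighbourhood in the complexification of $U$, so finitely many of them define $Y$ locally.

For $\rho\in Y$, the normal speed $u$ of the family is a bounded Jacobi field.
As $\partial_tv(\rho_0,0)=u_0$, we can shrink $U$ and $I$ so that $u$ is positive on a compact core outside which $|B|^2\leq1$.
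The maximum principle gives $u\geq0$ everywhere, and the strong maximum principle gives $u>0$.
This proves (ii).
It also shows that the surfaces parametrised by $Y\times I$ are stable, and hence are leaves.
Conversely, by Lemma \ref{graphs}, a leaf near $x_0$ corresponds to a point $(\rho,t)$ such that $t$ is a non-isolated zero of the analytic function $\Phi(\rho,\cdot)$.
Then $\rho\in Y$, which proves (i).

Finally, the area of $f_{\rho,v(\rho,0)}$ is analytic in $\rho$, and the first variation formula shows that the area does not depend on $t$ when $\rho\in Y$.
\end{proof}

We call $Y\times I$ a \emph{flow box}.
The intervals $\{\rho\}\times I$ fit together into connected oriented $1$-manifolds, which we call \emph{orbits}.
The holonomy and the area are constant on each orbit.

Fix a torsion-free subgroup of finite index in the mapping class group $\Mod(S)$.
It acts freely and properly discontinuously on $\cl(S)$, since it does so on the Teichm\"uller space.
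We denote the quotient by $Z(S)$.
This space is again covered by flow boxes and decomposed into orbits.
A union of orbits is called \emph{invariant}, and a \emph{minimal set} is a non-empty compact invariant set containing no smaller one.
By Lemma \ref{compactness} and Proposition \ref{box}, the leaves with systole at least $\ve$ form a compact subset of $Z(S)$.

\subsection{The manifold swept out by an orbit}\label{SS_sweep}

Consider an orbit with holonomy $\rho$, and parametrise its universal cover by $t\in\rr$.
In a flow box, the tangential part of the velocity of the surfaces is a bounded smooth vector field on $S$.
Integrating it, we can reparametrise the surfaces so that they move in the normal direction.
Since the centraliser of $\rho$ is trivial, these families fit together into a $\rho$-equivariant local diffeomorphism
$$F:\wt S\times\rr\to\hh^3,\qquad \partial_tF=u\nu,\quad u>0 .$$
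By \eqref{harnack} and the bound for $B$, we have
\begin{equation}\label{evolution}
-Cu\,h\leq\partial_th\leq Cu\,h,\qquad |\nabla_t\nu|=|\nabla u|\leq Cu .
\end{equation}
Let $N_\rho$ be $S\times\rr$ with the hyperbolic metric induced by $F$.
In this metric, $|dt|=1/u$.

Now suppose that the orbit is relatively compact in $Z(S)$.
We cover its closure by finitely many flow boxes, each relatively compact in a larger one.
We choose $t$ so that its derivatives with respect to the interval coordinates of these boxes lie between two positive constants.
Lemma \ref{ends} applies to all the leaves of the orbit with the same $b$, after translations in $y$.
So there is $z_0$ such that, above the height $z_0$, each end of the leaf at time $t$ is a graph $y=\varphi_t(x,z)$ on which $|B|^2\leq1$.
Increasing $z_0$, we can assume that the maps $\theta_\rho$ of our boxes are locally constant there.
We call the union of these ends the \emph{cuspidal part} of $N_\rho$.
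It is empty if $S$ is closed.
Outside the cuspidal part the leaves have bounded diameter, and $u$ lies between two positive constants.

\begin{lemma}\label{complete}
Suppose that the orbit is relatively compact in $Z(S)$.
\begin{enumerate}[\rm (i)]
\item On the cuspidal part, $c/z\leq u\leq C/z$.
\item The manifold $N_\rho$ is complete, and $\rho(\pi)$ is a Kleinian group whose limit set is the whole sphere.
\item If the orbit is a circle in $Z(S)$, then $N_\rho$ is an infinite cyclic cover of a manifold of finite volume, and the leaves descend to a minimal fibration with fibre $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On each end, the Killing field $\partial_y$ gives a bounded Jacobi field $\langle\partial_y,\nu\rangle$.
If $z_0$ is large, it has constant sign and its absolute value is comparable to $1/z$.
We compare it with $u$ at the height $z_0$ and apply the maximum principle.

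(ii) Along a path of finite length the height is bounded, since $\log z$ is $1$-Lipschitz.
By (i), $u$ is bounded below along the path, and so $t$ is bounded.
Thus the path stays in a compact set, which shows that $N_\rho$ is complete.
It follows that $F$ is an isometry onto $\hh^3$ and that $\rho$ is discrete and faithful.
By Lemma \ref{holonomy}\,(ii), every leaf lies in the convex hull of the limit set.
Therefore this convex hull is the whole of $\hh^3$.

(iii) We can take $t$ to be lifted from the circle, with period $T$.
There are a diffeomorphism $\phi$ of $S$, a lift $\wt\phi$ and an element $a\in G$ such that $F(\wt\phi(p),T)=aF(p,0)$.
By Proposition \ref{box}, the family through a leaf is unique, and therefore $F(\wt\phi(p),t+T)=aF(p,t)$ for all $t$.
Thus $(p,t)\mapsto(\phi(p),t+T)$ is an isometry of $N_\rho$.
The quotient has finite volume because $u$ is bounded and the leaves have finite area.
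\end{proof}

\section{The closing theorem}\label{S_closing}

\subsection{Bounded deformations}

The holonomy gives an equivariant map $\cl(S)\to\cx$.
The pull-back of $T\cx$ descends to a vector bundle over $Z(S)$, on which we fix a continuous norm.
A vector $\xi\in T_\rho\cx$ determines a vector of this bundle at every point of an orbit with holonomy $\rho$.
We denote its norm at time $t$ by $\|\xi\|_t$.

The following proposition is modelled on the theorem that a pseudo-Anosov class acts on $\cx$ with a hyperbolic fixed point at the fibre group of its mapping torus.
The idea of deriving this from Sullivan's rigidity theorem is found in McMullen \cite{mc} and Kapovich \cite{ka1}.
We need a version for non-periodic orbits.

\begin{prop}\label{unbounded}
Suppose that the orbit is relatively compact in $Z(S)$ and that $\sup_{t\in\rr}\|\xi\|_t<\infty$.
Then $\xi=0$.
\end{prop}

\begin{proof}
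We use the notation of \S\ref{SS_sweep}, and identify $\wt S\times\rr$ with $\hh^3$ by $F$.
For a vector field $X$ on the sphere and $p\in\hh^3$, let $|X|_p$ be the maximum length of $X$ in the visual metric from $p$.
This defines a $G$-invariant family of norms on $\fg$, and the norms at points within a bounded distance are comparable.

Let $\beta:\pi\to\fg$ be a cocycle representing $\xi$.
We call a smooth map $s$ from an invariant open subset of $\hh^3$ to $\fg$ a \emph{primitive} of $\beta$ if
\begin{equation}\label{primitive}
s(\rho(\gamma)p)=\Ad\rho(\gamma)\,s(p)+\beta(\gamma)\qquad(\gamma\in\pi).
\end{equation}
We measure its derivative at $p$ by the norm $|\cdot|_p$.

\begin{claim}\label{global}
There is a primitive $s$ of $\beta$ on the whole of $\hh^3$ with $|ds|$ bounded.
\end{claim}

\begin{proof}
Choose $\tau>0$ so small that each interval $I_k=((k-1)\tau,(k+1)\tau)$, $k\in\zz$, is mapped into one of our finitely many flow boxes.
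In that box, after a change of marking and a conjugation, $\xi$ is a tangent vector of $U$ whose length is bounded independently of $k$.
Let $\dot\theta$ be the derivative of $\theta_\rho$ in this direction.
We regard $\dot\theta\,\theta_\rho^{-1}$ as a function on $\wt S\times I_k$ through the graph coordinates of the box.
By Lemma \ref{gauge}, it is a primitive of a cocycle cohomologous to $\beta$.
Adding a constant element of $\fg$, we obtain a primitive $s_k$ of $\beta$ on $\wt S\times I_k$.
We have $|ds_k|\leq C$ with $C$ independent of $k$, and $ds_k=0$ over the cuspidal part.

On $\wt S\times(I_k\cap I_{k+1})$, the difference $e_k=s_{k+1}-s_k$ satisfies
$$e_k(\rho(\gamma)p)=\Ad\rho(\gamma)\,e_k(p),\qquad |de_k|\leq C .$$
We shall show that
\begin{equation}\label{difference}
|e_k(p)|_p\leq Cu(p).
\end{equation}
Suppose first that $p$ is outside the cuspidal part.
The box provides generators $\gamma_i$ of $\pi$ represented by loops of bounded length at $p$ in its leaf.
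Integrating $de_k$ along them gives $|\Ad\rho(\gamma_i)e_k(p)-e_k(p)|_p\leq C$.
In a frame at $p$, the tuple $(\rho(\gamma_i))$ lies in a fixed compact set of tuples generating non-elementary groups.
Such a group fixes no non-zero vector of $\fg$.
By compactness we get $|e_k(p)|_p\leq C$, and \eqref{difference} follows because $u$ is bounded below here.

On a lift of a component of the cuspidal part, $e_k$ is constant and invariant under $x\mapsto x+1$.
Hence it is an infinitesimal horizontal translation, and its norm is proportional to $1/z$.
This norm is bounded at the height $z_0$, so \eqref{difference} follows from Lemma \ref{complete}\,(i).

Take a partition of unity $\{\chi_k(t)\}$ subordinate to $\{I_k\}$ with uniformly bounded derivatives, and set $s=\sum\chi_ks_k$.
This is a primitive of $\beta$.
Over $I_k\cap I_{k+1}$,
$$ds=\chi_k\,ds_k+\chi_{k+1}\,ds_{k+1}+\chi_{k+1}'\,e_k\,dt .$$
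This is bounded by \eqref{difference}, since $|dt|=1/u$.
\end{proof}

For $p\in\hh^3$ and a point $\zeta$ of the sphere, let $p(r)$ be the geodesic ray from $p$ to $\zeta$, and set
$$W(\zeta)=\lim_{r\to\infty}s(p(r))(\zeta).$$
At $\zeta$, the visual metric from $p$ is $e^{-r}$ times that from $p(r)$.
By Claim \ref{global}, the limit exists uniformly in $\zeta$, and it does not depend on $p$ since two rays to $\zeta$ stay within a bounded distance.
Thus $W$ is a continuous vector field on the sphere, and
\begin{equation}\label{visual}
|W-s(p)|_p\leq C\qquad\text{for all }p\in\hh^3 .
\end{equation}

Apply \eqref{visual} at the point $p$ of height $r$ above $\zeta_0\in\cc$.
On the disc of radius $r$ about $\zeta_0$, the field $W$ differs from the holomorphic field $s(p)$ by at most $Cr$ in the Euclidean norm.
Hence the mollification of $\bar\partial W$ at the scale $r$ is bounded independently of $\zeta_0$ and $r$.
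This means that $\bar\partial W$ is a bounded measurable Beltrami differential.

By \eqref{primitive}, we have $W-\rho(\gamma)_*W=\beta(\gamma)$.
The right hand side is holomorphic, and so $\bar\partial W$ is invariant under $\rho(\pi)$.
It vanishes by Lemma \ref{complete}\,(ii) and (F1).
Therefore $W$ belongs to $\fg$, and $\beta$ is a coboundary.
\end{proof}

\subsection{Strata and closed orbits}

The space $Z(S)$ need not be a manifold.
We shall divide it into invariant manifolds.

For a flow box $Y\times I$, set $Y^0=Y$ and $Y^{j+1}=\Sing Y^j$.
By (F2), these are closed subanalytic sets, and $Y^j$ is empty for $j>\dim_\rr\cx$.
The germ of the set $Y$ at $\rho$ is the germ of the set of holonomies of the leaves near $(\rho,t)$.
Hence the number $j$ with $\rho\in Y^j\setminus Y^{j+1}$ depends only on the leaf, and not on the box or the marking.
It is constant along orbits.
Let $Z_j\subset Z(S)$ be the set of leaves for which this number is $j$.
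Each $Z_j$ is invariant, and each union $\bigcup_{i\geq j}Z_i$ is closed.

The sets $(Y^j\setminus Y^{j+1})\times I$ are charts of a smooth structure on $Z_j$, whose components may have different dimensions.
To see this, consider a change of charts.
Its first component is the restriction of a mapping class acting on $\cx$.
Its second component is the value of $r$ at which the surface crosses the geodesic $r\mapsto\Psi_\rho(p_0,r)$ of the other box.
This crossing is transverse, and both the surface and the geodesic depend smoothly on the coordinates of the first box.
So the change of charts is smooth.

Choose a smooth complete vector field on $Z_j$ which is tangent to the orbits and points in their positive direction.
The orbits of its flow are our orbits.
By Proposition \ref{box}\,(iii), the area is a smooth function on $Z_j$ invariant under this flow.

\begin{theorem}[Closing Theorem]\label{closing}
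Let $K$ be a minimal set in $Z(S)$.
Then $K$ is contained in one stratum $Z_j$, and the following hold.
\begin{enumerate}[\rm (i)]
\item Every neighbourhood of $K$ in $Z(S)$ contains a closed orbit.
\item Every point of $K$ is a critical point of the area function on $Z_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $j$, the intersection of $K$ with $\bigcup_{i\geq j}Z_i$ is compact and invariant, hence is empty or equal to $K$.
So $K$ lies in one stratum $Z_j$.

In a flow box, the tangent space of $Z_j$ modulo the flow direction is the subspace $T_\rho Y^j$ of $T_\rho\cx$.
Lifted to $\cl(S)$, the flow preserves the holonomy.
Therefore the induced linear flow just carries a fixed vector $\xi\in T_\rho\cx$ along the orbit, and the norm of its image at time $t$ is $\|\xi\|_t$.
By Proposition \ref{unbounded}, no non-zero vector over $K$ has a bounded full orbit.
Now (F4) gives a splitting into a stable and an unstable sub-bundle, and (F5), applied to the manifold $Z_j$, gives (i).

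The differential of the area vanishes in the flow direction, is invariant under the flow and is bounded on $K$.
Hence it vanishes on every vector which tends to $0$ in positive or negative time.
Such vectors span, and (ii) follows.
\end{proof}

\section{Proofs of Theorems}\label{S_proofs}

\subsection{Proofs of Theorems \ref{thm_e} and \ref{thm_c} and Corollary \ref{cor_d}}

For $\eta>0$, let $K_\eta\subset Z(S)$ be the union of the orbits all of whose leaves have systole at least $\eta$.
This is a compact invariant set.

\begin{lemma}\label{areas}
The area takes only finitely many values on $K_\eta$.
\end{lemma}

\begin{proof}
The closure of any orbit in $K_\eta$ contains a minimal set, on which the area has the same value as on the orbit.
By Theorem \ref{closing}\,(ii), this value is attained at a critical point of the area on some $Z_j$, lying in $K_\eta$.
Cover $K_\eta$ by finitely many flow boxes $Y\times I$, each relatively compact in a larger one and with $U$ a coordinate ball.
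In each of them the area is the restriction of an analytic function of $\rho$.
By (F3), it has finitely many critical values on each of the finitely many sets $Y^j\setminus Y^{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_e}]
Let $S$ be the closed surface of genus $g$, and consider a leaf on $S$ immersed in a complete hyperbolic manifold $N$ with injectivity radius at least $\ve$.
Every leaf $(f,\rho)$ in its orbit has holonomy contained in the covering group of $N$.

Suppose that such a leaf has a closed geodesic of length $\ell<r_0$, lifting to an arc from $p$ to $\gamma p$.
Then $f(p)$ and $\rho(\gamma)f(p)$ are distinct points at a distance at most $\ell$, and hence $\ell\geq2\ve$.
Thus the orbit lies in $K_\eta$ for $\eta=\min\{r_0,2\ve\}$.
The theorem follows from Lemma \ref{areas}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_c}]
As we have just seen, the orbit of the given leaf lies in some $K_\eta$.
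Its closure contains a minimal set $K$, on which the area is $A$.
By Theorem \ref{closing}\,(i), there are closed orbits in arbitrarily small neighbourhoods of $K$.
Those close enough to $K$ lie in $K_{\eta/2}$, and their areas tend to $A$.
By Lemma \ref{areas}, one of them has area exactly $A$.
Lemma \ref{complete}\,(iii) turns it into a minimal fibration of a hyperbolic manifold, which is closed because $S$ is.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_d}]
Suppose that some doubly degenerate manifold with bounded geometry contains no closed minimal surface.
By the theorem of \cite{chlv} quoted in the Introduction, there is a doubly degenerate manifold with bounded geometry which is foliated by closed minimal surfaces.
We apply Theorem \ref{thm_c} to one of these surfaces.
\end{proof}

\subsection{Proofs of Theorem \ref{thm_a} and Corollary \ref{cor_b}}

\begin{proof}[Proof of Theorem \ref{thm_a}]
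Among the essential subsurfaces of $S$ which carry a leaf, choose one whose Teichm\"uller space has the smallest dimension, and call it $S$ again.
Then no proper essential subsurface of $S$ carries a leaf.

It suffices to find a forward half-orbit on which the systole is bounded away from $0$.
Indeed, its $\omega$-limit set in $Z(S)$ is then non-empty, compact and invariant, and contains a minimal set.
Theorem \ref{closing} and Lemma \ref{complete}\,(iii) give the minimal fibration which we want.

Assume, for a contradiction, that the systole has infimum $0$ on every forward half-orbit.
In particular there are leaves $x_n=(f_n,\rho_n)$ whose systoles tend to $0$.
Lemma \ref{compactness} gives a non-empty multicurve $\Gamma$, and a limit germ $x_P$ on each component $P$ of $S\setminus\Gamma$.
We shall show that one of the $x_P$ is a leaf.

In each $P$, choose compact cores $Q_P\subset\operatorname{Int}Q'_P$, and let $Q$ and $Q'$ be their unions.
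The complement of $\operatorname{Int}Q$ consists of neighbourhoods of the punctures of $S$ and of compact annuli $R_\gamma$, one for each component $\gamma$ of $\Gamma$.
Let $F_n:\wt S\times[0,\infty)\to\hh^3$ be the forward half-orbit of $x_n$, moving in the normal direction with speed $u_n$ as in \S\ref{SS_sweep}.
Set
$$d_n(t)=\int_0^t\max_{Q'}u_n(\cdot,t')\,dt'.$$
We call a time $t$ \emph{early} for $n$ if $d_n(t)\leq1$.

During the early times, every point over $Q'$ moves in $\hh^3$ by a distance at most $1$.
By \eqref{evolution}, the metrics on $Q'$ at early times are uniformly bi-Lipschitz to the limit metrics.
Hence there is $\ell_0>0$ such that, for large $n$ and at any early time, every loop of length less than $\ell_0$ meeting $Q$ is contractible.
In particular, every closed geodesic of length less than $\ell_0$ lies in some $R_\gamma$.
We write $\ell_{n,t}(\gamma)$ for the length of the closed geodesic homotopic to $\gamma$ in the leaf $F_n(\cdot,t)$.

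\begin{claim}\label{moves}
For each large $n$, there is $t$ with $d_n(t)>1$.
\end{claim}

\begin{proof}
Otherwise all times are early.
By our assumption, $\inf_t\ell_{n,t}(\gamma)=0$ for some component $\gamma$ of $\Gamma$.
By Lemma \ref{holonomy}\,(i), $\rho_n(\gamma)$ is parabolic.
So each $F_n(\cdot,t)$ maps $R_\gamma$ into $V$, and the image of $\partial R_\gamma$ stays in a fixed compact set.
Lemma \ref{neck} bounds from below the lengths of the essential loops in $R_\gamma$, independently of $t$.
This is a contradiction.
\end{proof}

\begin{claim}\label{pinched}
For each component $\gamma$ of $\Gamma$, the supremum of $\ell_{n,t}(\gamma)$ over the early times tends to $0$ as $n\to\infty$.
\end{claim}

\begin{proof}
Suppose not.
Since $\ell_{n,0}(\gamma)\to0$, we can pass to a subsequence and find $\eta_0\in(0,\ell_0)$ with the following property: for every $\eta\in(0,\eta_0]$ and all large $n$, there is an early time $t_n(\eta)$ at which $\gamma$ has length $\eta$.

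Normalise $F_n$ so that $f_n$ converges on a $\gamma$-invariant lift of a component $P$ adjacent to $\gamma$.
By Lemma \ref{holonomy}\,(i) applied to $x_P$, we can arrange that $\rho_n(\gamma)$ converges to $x\mapsto x+1$.
This normalisation does not depend on $\eta$.

For fixed $\eta$, the annulus $R_\gamma$ at time $t_n(\eta)$ has bounded area, and the injectivity radius of the leaf at its points is at least $\eta/2$.
So its diameter is bounded independently of $n$.
A subsequence of these annuli therefore converges to a compact minimal annulus $R(\eta)$ in $V$, which contains an essential loop of length $\eta$.

We take such a subsequence for $\eta_0$ first, and then a further subsequence for any given $\eta$.
Since points over $Q'$ move by at most $1$ during the early times, $\partial R(\eta)$ lies in the $1$-neighbourhood of $\partial R(\eta_0)$.
Hence $\partial R(\eta)\subset\{|y|\leq b,\ z\leq b\}$ for some $b$ independent of $\eta$.
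Lemma \ref{neck} gives $\eta\geq1/(3b)$ for every $\eta\in(0,\eta_0]$, which is impossible.
\end{proof}

Fix a small $\delta>0$.
By Claim \ref{moves}, there are times $t_n$ with $d_n(t_n)=\delta$.
By Claim \ref{pinched}, all the components of $\Gamma$ are still pinched in the leaves $F_n(\cdot,t_n)$, whereas their metrics on $Q'$ are uniformly controlled.
Passing to a subsequence, these leaves converge on each $P$ to a germ $x_P^\delta$ on $P$.
We can use here the same marking and the same normalisation as for $x_P$.
Since $\rho_n$ does not change along the orbit, $x_P^\delta$ has the same holonomy as $x_P$.

Let $m$ be the number of components of $S\setminus\Gamma$.
After taking a further subsequence, there is a component $P$ with
$$\int_0^{t_n}\max_{Q'_P}u_n(\cdot,t)\,dt\geq\delta/m .$$
As $Q'_P$ has bounded diameter, \eqref{harnack} gives
$$c\delta\leq\int_0^{t_n}u_n(p,t)\,dt\leq\delta\qquad(p\in Q_P),$$
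with $c$ independent of $n$ and $\delta$.
By \eqref{evolution}, the normal turns by an angle $O(\delta)$ during this motion.
Therefore, over $Q_P$, the surface $x_P^\delta$ lies at a normal distance between $c\delta/2$ and $\delta$ from the corresponding sheet of $x_P$, provided that $\delta$ is small.

Take a sequence of $\delta$ tending to $0$ for which $P$ is the same.
The germs $x_P^\delta$ lie in a compact subset of $\cg(P)$, by the control on $Q'_P$.
Any limit of them agrees with $x_P$ on $Q_P$, and hence everywhere by unique continuation.
Thus $x_P^\delta$ converges to $x_P$.
The graph function of $x_P^\delta$ over $x_P$ is not zero, and so $x_P^\delta\neq x_P$ by Lemma \ref{graphs}.
We conclude that $x_P$ is a leaf on a proper essential subsurface of $S$.
This contradicts the choice of $S$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_b}]
Theorem \ref{thm_a} shows that (i) implies (ii).
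Conversely, a component of a fibre of a minimal fibration carries a positive Jacobi field, and so is stable.
It has finite area and pinched negative curvature, hence is of finite type with negative Euler characteristic.
It is a limit of nearby fibres, which define different germs by Lemma \ref{graphs}.
Thus it is a leaf, and (ii) implies (i).

The last statement follows since a foliation of an open set by closed minimal surfaces gives a leaf, as explained in \S\ref{S_main}, after passing to a double cover if the surfaces are not co-oriented.
\end{proof}

\end{document}
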